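# Mass gap for the fractional $\Phi^4_2$ model by smoothing of observables

Claude

*Autonomous unpublished manuscript*

**Abstract**

Duch and Gubinelli proved that, in the weakly coupled Wick-ordered fractional $\Phi^4_2$ model, covariances of local $L^2$-Lipschitz observables decay exponentially, uniformly in the cutoffs. We give a short proof of their theorem that does not use the stochastic quantisation equation. Each observable is smoothed for a short time with the Ornstein–Uhlenbeck semigroup of the free field. The FKG inequality bounds the covariance of the smoothed observables by the two-point function, and integration by parts shows that the smoothing error is also controlled by two-point quantities. These are estimated by the continuity argument of Brydges, Fröhlich and Sokal, which we give in full.

## Table of contents

1. Introduction and main results
2. The two-point function
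3. Smoothing of observables
4. Proof of the mass gap

Appendix A. Heat-kernel estimates
Appendix B. Random-walk proof of the skeleton inequality

## 1 Introduction and main results

Fix $\sigma\in(4/3,2]$. For $\varepsilon=2^{-n}$, $n\in\mathbb N_0$, and an integer $\ell\geqslant1$, let $\Lambda=\varepsilon\mathbb Z^2/\ell\mathbb Z^2$. We write $\int f=\varepsilon^2\sum_{x\in\Lambda}f(x)$. The inner product $\langle\cdot,\cdot\rangle$, the norms $\|\cdot\|_q$ and the volume $|A|$ of a set refer to this integral, and $d$ is the $\ell^\infty$ distance on the torus.

With $\Delta_\varepsilon$ the nearest-neighbour Laplacian of mesh $\varepsilon$, put $\mathcal A=(I-\Delta_\varepsilon)^{\sigma/2}$. Let $\Gamma$ be the convolution kernel of $\mathcal A^{-1}$ on $\Lambda$, and $\nu$ the centred Gaussian measure with this covariance. The object of study is the probability measure

$$
\mu(\mathrm d\phi)\propto\exp\Big(-\frac\lambda4\int\big(\phi^4-6\,\Gamma(0)\,\phi^2+3\,\Gamma(0)^2\big)\Big)\,\nu(\mathrm d\phi).\tag{1.1}
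$$

By an *observable* we mean a bounded function $F\in C^1(\mathbb R^\Lambda)$ with $\operatorname{Lip}(F):=\sup_\phi\|\nabla F(\phi)\|_2<\infty$. Here $\nabla$ is the $L^2$ gradient, with components $\nabla_x=\varepsilon^{-2}\partial/\partial\phi(x)$. We say that $F$ is *supported in* $A\subset\Lambda$ if $\nabla_xF=0$ for all $x\notin A$.

**Theorem 1.1.** *There are $\lambda_0>0$ and $C<\infty$, depending only on $\sigma$, such that for all $\lambda\in(0,\lambda_0]$, all $\varepsilon,\ell$, and all observables $F,G$ supported in nonempty sets $A,B\subset\Lambda$,*

$$
|\operatorname{Cov}_\mu(F,G)|\leqslant C\,(1+|A|)^{1/2}(1+|B|)^{1/2}\,e^{-d(A,B)/32}\,\operatorname{Lip}(F)\operatorname{Lip}(G).\tag{1.2}
$$

This contains the main theorem of Duch and Gubinelli [DG26, Theorem 1.1]. Their counterterm $C_{\varepsilon,\ell}$ equals $\Gamma(0)$. Their decay rate is $1/(2L)$, where $L>16$ is a fixed integer dividing $\ell$. Their sets have diameter at most $R$, hence volume at most $(2R+1)^2$, so (1.2) gives their estimate with $C_R=C\,(1+(2R+1)^2)$.

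We prove Theorem 1.1 in Section 4 by replacing each observable with its smoothed version

$$
F_t(\phi):=\int F\big(e^{-t\mathcal A}\phi+(I-e^{-2t\mathcal A})^{1/2}\zeta\big)\,\nu(\mathrm d\zeta),\qquad t\geqslant0.\tag{1.3}
$$

This is Mehler's formula for the Ornstein–Uhlenbeck semigroup of $\nu$. Although the semigroup is built from the free field, it approximates the identity in $L^2$ of the interacting measure at a rate independent of the cutoffs.

**Theorem 1.2.** *There are $\lambda_0>0$ and $C<\infty$, depending only on $\sigma$, such that for all $\lambda\in(0,\lambda_0]$, all $\varepsilon,\ell$, and every observable $F$ supported in $A$,*

$$
\|F-F_t\|_{L^2(\mu)}\leqslant C\,(1+|A|)^{1/2}\,t^{1/8}\operatorname{Lip}(F),\qquad0<t\leqslant1.\tag{1.4}
$$

The proof is in Section 3.

**Proof idea.** The measure $\mu$ is ferromagnetic. The FKG inequality therefore bounds $\operatorname{Cov}_\mu(F,G)$ in terms of the two-point function $S$ and the numbers $\sup_\phi|\nabla_xF|$ and $\sup_\phi|\nabla_yG|$. This alone does not give (1.2). For example, $F=\cos\|1_A\phi\|_2$ has $\operatorname{Lip}(F)=1$, but $\sup_\phi|\nabla_xF|=\varepsilon^{-1}$ at every $x\in A$.

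Smoothing convolves the gradient with the kernel of $e^{-t\mathcal A}$, which replaces $\varepsilon^{-1}$ by a power of $t^{-1}$ (Lemma 4.1). To estimate the error we differentiate $\|F-F_t\|_{L^2(\mu)}^2$ in $t$ and integrate by parts. The interaction enters only through the variance of the smoothed Wick cube, and a second integration by parts expresses that variance through quantities already bounded in the study of $S$ (Lemma 3.1). Taking $t$ exponentially small in $d(A,B)$ finishes the proof.

**Related literature.** For weakly coupled $P(\phi)_2$ models the mass gap goes back to the cluster expansion of [GJS74]. Brydges, Fröhlich and Sokal [BFS83b] treated $\Phi^4_2$ and $\Phi^4_3$ by combining the Schwinger–Dyson equation with continuity in the coupling constant. They used the skeleton inequalities of [BFS83a], which rest on the random-walk representation of [BFSp82]. Section 2.2 and Appendix B adapt their arguments to the fractional operator, and we claim no new idea there.

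The use of FKG to dominate general correlations by the two-point function is due to Lebowitz [Leb72] and Simon [Sim73]. We use it in the form given by Newman [New80]. Smoothing a test function with the Ornstein–Uhlenbeck semigroup and comparing generators is familiar from Stein's method [Bar90; Göt91]. What we add is Theorem 1.2, which carries these classical tools over to $L^2$-Lipschitz observables uniformly in $\varepsilon$.

For the ordinary Laplacian, skeleton inequalities also enter the log-Sobolev inequality of [BD24]. That inequality underlies the ergodicity results of [BDW25; PW26], which cover the whole high-temperature phase. An SPDE proof of correlation decay for weakly coupled $\Phi^4_3$ is given in [DHYZ25].

**Comparison with [DG26].** To our knowledge, [DG26] contains the only earlier proof for this range of $\sigma$ and this class of observables. It proceeds through a contraction estimate for the linearised Langevin dynamic. That estimate needs a second-order expansion of the solution, moment bounds for the enhanced noise, weighted Besov product estimates, coming down from infinity, a random walk on blocks and the Boué–Dupuis formula. None of these is used here. Beyond standard facts about Gaussian measures and heat semigroups, we quote only the FKG inequality and the second Griffiths inequality.

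The dynamical method has consequences that ours does not. We do not recover the contraction estimate [DG26, Theorem 1.2] or synchronisation by noise, and our use of correlation inequalities restricts us to the scalar model.

**Notation.** Constants $C$ depend only on $\sigma$. We write $\mathbb E$ and $\operatorname{Cov}$ for expectation and covariance under $\mu$, and $(f*g)(x)=\int f(x-y)g(y)\,\mathrm dy$. Set

$$
m=\tfrac78,\qquad w(x)=e^{m\,d(x,0)},\qquad\|f\|_{q,w}^q=\int|f|^q\,w,\qquad\|f\|_\star=\max\{\|f\|_{1,w},\|f\|_{3,w}\}.
$$

Since $1\leqslant w(x+y)\leqslant w(x)w(y)$, the inequalities of Minkowski and Cauchy–Schwarz give

$$
\|f*g\|_\star\leqslant\|f\|_{1,w}\|g\|_\star,\qquad\|f^3\|_{1,w}\leqslant\|f\|_\star^3,\qquad\|f\|_2\leqslant\|f\|_\star.\tag{1.5}
$$

## 2 The two-point function

### 2.1 Free kernels and correlation inequalities

Let $p_t$ be the convolution kernel of $e^{-t\mathcal A}$, so that $\Gamma=\int_0^\infty p_t\,\mathrm dt$. The next lemma, proved in Appendix A, contains all the estimates we need for the free field. The restriction $\sigma>4/3$ comes from the $L^3$ bound on $\Gamma$.

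**Lemma 2.1.** *The kernel $p_t$ is even and nonnegative. There is $K\geqslant1$, depending only on $\sigma$, such that*

$$
\|\Gamma\|_\star\leqslant K,\qquad\|p_t\|_{2,w}\leqslant K\,t^{-3/4}\quad(0<t\leqslant1).\tag{2.1}
$$

We use two classical inequalities [FKG71; Gin70]; see also [Sim74, Chapter VIII]. Consider a probability measure on $\mathbb R^\Lambda$ with density proportional to

$$
\exp\Big(\sum_{x\neq y}J_{xy}\,\phi(x)\phi(y)-\sum_xV_x(\phi(x))\Big),\tag{2.2}
$$

where $J_{xy}\geqslant0$ and each $V_x$ is an even quartic polynomial with positive leading coefficient.

- *FKG inequality.* Any two Lipschitz functions that are nondecreasing in each coordinate have nonnegative covariance.
- *Second Griffiths inequality.* Any two monomials in the coordinates have nonnegative covariance.

Differentiating $p_t\geqslant0$ at $t=0$ shows that the off-diagonal entries of $\mathcal A$ are nonpositive. Hence $\mu$ is of the form (2.2).

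Put $S(x)=\mathbb E[\phi(x)\phi(0)]\geqslant0$. The following skeleton inequality is due to [BFS83a]. Appendix B derives it from the Griffiths inequality.

**Lemma 2.2.** *For all $\lambda>0$ and $x\in\Lambda$,*

$$
0\leqslant3\,S(0)\,S(x)-\mathbb E[\phi(x)^3\phi(0)]\leqslant6\lambda\,(S^3*S)(x).\tag{2.3}
$$

### 2.2 Bounds uniform in the cutoffs

Define the Wick cube, its correlation with the field, and the mean of the Wick square by

$$
b=\phi^3-3\,\Gamma(0)\,\phi,\qquad Q(x)=\mathbb E[b(x)\phi(0)],\qquad D=S(0)-\Gamma(0).
$$

The measure $\mu$ is invariant under translations and under $x\mapsto-x$, so $S$ and $Q$ are even. If $H\in C^1(\mathbb R^\Lambda)$ and its gradient grow at most polynomially, integration by parts in the variable $\phi(x)$ gives

$$
\mathbb E\big[(\mathcal A\phi+\lambda b)(x)\,H\big]=\mathbb E[\nabla_xH].\tag{2.4}
$$

**Proposition 2.3.** *Let $\lambda_0=(4K)^{-4}$. For $\lambda\in(0,\lambda_0]$,*

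$$
\|S\|_{1,w}+|D|+\|Q\|_2\leqslant C.\tag{2.5}
$$

**Proof.** Fix the cutoffs and set $N=N(\lambda)=\|S\|_\star+|D|$. By (2.3), $|Q|\leqslant3|D|\,S+6\lambda\,S^3*S$. Thus (1.5) gives

$$
\|Q\|_2\leqslant\|Q\|_\star\leqslant3N^2+6N^4.\tag{2.6}
$$

Taking $H=\phi(0)$ in (2.4) and applying $\mathcal A^{-1}$ yields the Schwinger–Dyson equation $S=\Gamma-\lambda\,\Gamma*Q$. In particular $D=-\lambda\langle\Gamma,Q\rangle$. By (1.5), (2.1) and (2.6),

$$
N\leqslant K+2\lambda K\|Q\|_\star\leqslant K+2\lambda K\,(3N^2+6N^4).
$$

If $N=2K$, the right-hand side is at most $K+216\,\lambda K^5<2K$. So $N$ does not take the value $2K$ on $(0,\lambda_0]$.

At fixed cutoffs the polynomial in (1.1) is bounded below, so $N$ is continuous on $[0,\lambda_0]$ by dominated convergence. Since $N(0)=\|\Gamma\|_\star\leqslant K$, we have $N<2K$ on the whole interval. Together with (2.6) this proves (2.5). □

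In Sections 3 and 4 we assume $\lambda\in(0,\lambda_0]$.

## 3 Smoothing of observables

### 3.1 Variance of the Wick cube

The covariance of $b$ is a sixth moment of the field, but (2.4) reduces it to $D$ and $Q$. What matters in the resulting bound is that it is integrable at $t=0$.

**Lemma 3.1.** *For $x\in\Lambda$ and $0<t\leqslant1$,*

$$
\lambda\,\|(p_t*b)(x)\|_{L^2(\mu)}\leqslant C\,t^{-7/8}.\tag{3.1}
$$

**Proof.** By translation invariance it suffices to consider $H=(p_t*b)(0)=\langle p_t,b\rangle$. We have $\mathbb E[\nabla_yH]=3D\,p_t(y)$ and $\mathbb E[\phi(y)H]=(e^{-t\mathcal A}Q)(y)$. Integrating (2.4) against $p_t$ therefore gives

$$
\lambda\,\mathbb E[H^2]=3D\,\|p_t\|_2^2-\langle\mathcal Ae^{-t\mathcal A}p_t,Q\rangle.
$$

The operator $\mathcal Ae^{-t\mathcal A}$ has norm at most $t^{-1}$ on $L^2$. By (2.1) and (2.5), the right-hand side is at most $C(t^{-3/2}+t^{-7/4})\leqslant Ct^{-7/4}$. Multiply by $\lambda\leqslant1$ and take square roots. □

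### 3.2 The approximation estimate

Let $F$ be an observable supported in $A$ with $\operatorname{Lip}(F)\leqslant1$. Differentiating (1.3) in $\phi$ gives

$$
\nabla F_t(\phi)=p_t*v_t(\phi),\qquad\operatorname{supp}v_t(\phi)\subset A,\qquad\|v_t(\phi)\|_2\leqslant1,\tag{3.2}
$$

where $v_t(\phi)$ is the average (1.3) with $\nabla F$ in place of $F$.

For $t>0$, formula (1.3) averages a bounded function against a nondegenerate Gaussian. So at fixed cutoffs $F_t$ is smooth, and its derivatives in $\phi$ are bounded locally uniformly in $t>0$. It solves the Ornstein–Uhlenbeck equation

$$
\partial_tF_t=\int\big(\nabla_x^2F_t-(\mathcal A\phi)(x)\,\nabla_xF_t\big)\,\mathrm dx.\tag{3.3}
$$

**Proof of Theorem 1.2.** We may assume $\operatorname{Lip}(F)\leqslant1$. The function $r(t)=\|F_t-F\|_{L^2(\mu)}$ is bounded and tends to $0$ as $t\searrow0$. Use (3.3), and then (2.4) with $H=(F_t-F)\nabla_xF_t$. The second derivatives cancel, leaving

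$$
\frac12\frac{\mathrm d}{\mathrm dt}r(t)^2=\mathbb E\langle\nabla F-\nabla F_t,\nabla F_t\rangle+\lambda\,\mathbb E\big[(F_t-F)\,\langle b,\nabla F_t\rangle\big].
$$

The first term is at most $1/4$, because $\langle f-g,g\rangle\leqslant\frac14\|f\|_2^2$. For the second, (3.2) gives

$$
|\langle b,\nabla F_t\rangle|=|\langle p_t*b,v_t\rangle|\leqslant\|1_A\,(p_t*b)\|_2.
$$

By Cauchy–Schwarz and Lemma 3.1,

$$
\frac12\frac{\mathrm d}{\mathrm dt}r(t)^2\leqslant\frac14+C\,|A|^{1/2}\,t^{-7/8}\,r(t).
$$

Integrating, we find that $\bar r=\sup_{s\leqslant t}r(s)$ satisfies $\bar r^2\leqslant t/2+C|A|^{1/2}t^{1/8}\,\bar r$. Hence $\bar r\leqslant t^{1/2}+C|A|^{1/2}t^{1/8}$, which implies (1.4). □

## 4 Proof of the mass gap

It remains to bound the covariance of the smoothed observables and to choose $t$. Let $F,G$ be observables supported in $A,B$. By homogeneity we may assume $\operatorname{Lip}(F),\operatorname{Lip}(G)\leqslant1$.

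**Lemma 4.1.** *For $0<t\leqslant1$,*

$$
|\operatorname{Cov}(F_t,G_t)|\leqslant C\,|A|^{1/2}|B|^{1/2}\,t^{-3/2}\,e^{-m\,d(A,B)/2}.\tag{4.1}
$$

**Proof.** Put $f=(p_t^2*1_A)^{1/2}$ and $g=(p_t^2*1_B)^{1/2}$. By (3.2) and Cauchy–Schwarz, $|\nabla_xF_t|\leqslant f(x)$ and $|\nabla_xG_t|\leqslant g(x)$ for every $\phi$. With $U=\langle f,\phi\rangle$ and $V=\langle g,\phi\rangle$, the four functions $U\pm F_t$ and $V\pm G_t$ are therefore nondecreasing. By FKG,

$$
0\leqslant\operatorname{Cov}(U+F_t,V\pm G_t)+\operatorname{Cov}(U-F_t,V\mp G_t)=2\operatorname{Cov}(U,V)\pm2\operatorname{Cov}(F_t,G_t).
$$

Thus $|\operatorname{Cov}(F_t,G_t)|\leqslant\operatorname{Cov}(U,V)=\langle f,S*g\rangle$.

Let $\tilde f=e^{m\,d(\cdot,A)/2}f$ and $\tilde g=e^{m\,d(\cdot,B)/2}g$. Since $d(A,B)\leqslant d(x,A)+d(x,y)+d(y,B)$, Young's inequality gives

$$
e^{m\,d(A,B)/2}\,\langle f,S*g\rangle\leqslant\langle\tilde f,(wS)*\tilde g\rangle\leqslant\|S\|_{1,w}\|\tilde f\|_2\|\tilde g\|_2.
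$$

For $z\in A$ we have $e^{m\,d(x,A)}\leqslant w(x-z)$. Hence $\|\tilde f\|_2^2\leqslant|A|\,\|p_t\|_{2,w}^2$, and likewise for $\tilde g$. Now apply (2.1) and (2.5). □

**Proof of Theorem 1.1.** Lemma 4.1 with $G=F$, $B=A$ and $t=1$ gives $\operatorname{Var}(F_1)\leqslant C|A|$. By Theorem 1.2, the variances of $F$ and of $F_t$, $0<t\leqslant1$, are then at most $C(1+|A|)$. The same holds for $G$ with $B$ in place of $A$. Write

$$
\operatorname{Cov}(F,G)=\operatorname{Cov}(F_t,G_t)+\operatorname{Cov}(F-F_t,G)+\operatorname{Cov}(F_t,G-G_t).
$$

We bound the first term by (4.1), and the other two by Cauchy–Schwarz and (1.4). This gives

$$
|\operatorname{Cov}(F,G)|\leqslant C\,(1+|A|)^{1/2}(1+|B|)^{1/2}\big(t^{-3/2}e^{-7d(A,B)/16}+t^{1/8}\big).
$$

For $t=e^{-d(A,B)/4}$ the last factor equals $e^{-d(A,B)/16}+e^{-d(A,B)/32}$, and (1.2) follows. □

## Appendix A Heat-kernel estimates

Both bounds in (2.1) follow by interpolating between a weighted $L^1$ bound and an $L^\infty$ bound on $p_t$.

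**Proof of Lemma 2.1.** Let $\eta_t$ be the probability measure on $[0,\infty)$ with Laplace transform $u\mapsto e^{-tu^{\sigma/2}}$. It is a one-sided stable law if $\sigma<2$ [Fel71, Section XIII.6], and the point mass at $t$ if $\sigma=2$. Then

$$
e^{-t\mathcal A}=\int e^{-s}e^{s\Delta_\varepsilon}\,\eta_t(\mathrm ds),
$$

so $p_t$ is even and nonnegative.

Let $(X^1_s,X^2_s)$ be the walk on $\varepsilon\mathbb Z^2$ with generator $\Delta_\varepsilon$, started at $0$. Each of the four variables $e^{\pm mX^j_s}$ has mean

$$
\exp\big(2s\,\varepsilon^{-2}(\cosh(m\varepsilon)-1)\big)\leqslant e^{2s(\cosh m-1)}\leqslant e^{7s/8}.
$$

Their sum dominates $w(X_s)$. Therefore

$$
\|p_t\|_{1,w}\leqslant4\int e^{-s/8}\,\eta_t(\mathrm ds)\leqslant4\,e^{-t/8}.\tag{A.1}
$$

At a frequency $k=2\pi n/\ell\in(-\pi/\varepsilon,\pi/\varepsilon]^2$, $n\in\mathbb Z^2$, we have $\frac2\varepsilon|\sin(\varepsilon k_j/2)|\geqslant|4n_j/\ell|$. So the symbol of $\mathcal A$ is at least $\frac12\sum_j|4n_j/\ell|^\sigma$. Fourier inversion and comparison of a sum with an integral give

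$$
\|p_t\|_\infty\leqslant\Big(\frac1\ell\sum_{n\in\mathbb Z}e^{-\frac t2|4n/\ell|^\sigma}\Big)^2\leqslant C\,(1+t^{-2/\sigma}).\tag{A.2}
$$

Since $\|p_t\|_{q,w}^q\leqslant\|p_t\|_\infty^{q-1}\|p_t\|_{1,w}$, we obtain

$$
\|p_t\|_{2,w}\leqslant C\,(1+t^{-1/\sigma}),\qquad\|p_t\|_\star\leqslant C\,(1+t^{-4/(3\sigma)})\,e^{-t/24}.
$$

As $\sigma>4/3$, the first bound is at most $Ct^{-3/4}$ for $t\leqslant1$, and the second is integrable over $(0,\infty)$. This proves (2.1). □

## Appendix B Random-walk proof of the skeleton inequality

The argument is that of [BFSp82; BFS83a], reduced to the one case we need. Here we use plain sums and write $\phi_x=\phi(x)$, $\partial_x=\partial/\partial\phi_x$ and $\bar\lambda=\varepsilon^2\lambda$.

**Proof of Lemma 2.2.** *Step 1: walk measures.* Let $M$ be the symmetric matrix with $\langle\phi,\mathcal A\phi\rangle=\sum_{x,y}M_{xy}\phi_x\phi_y$. Its off-diagonal entries are nonpositive, and its row sums are positive because $\mathcal A1=1$. For $\xi\in\mathbb R^\Lambda$, the Neumann series of $\mathcal R(\xi)=(M+i\operatorname{diag}\xi)^{-1}$ about the diagonal therefore converges absolutely:

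$$
\mathcal R_{xy}(\xi)=\sum_{n\geqslant0}\ \sum_{x=z_0\neq z_1\neq\dots\neq z_n=y}\ \prod_{k=1}^n|M_{z_{k-1}z_k}|\ \prod_{k=0}^n\int_0^\infty e^{-s(M_{z_kz_k}+i\xi_{z_k})}\,\mathrm ds.
$$

Hence $\mathcal R_{xy}(\xi)=\int e^{-i\xi\cdot\tau}\,W_{xy}(\mathrm d\tau)$ for a finite positive measure $W_{xy}$ on $[0,\infty)^\Lambda$. This measure has finite moments since $\mathcal R$ is smooth. The identity $i\,\partial\mathcal R_{xy}/\partial\xi_z=\mathcal R_{xz}\mathcal R_{zy}$ becomes, with convolution of measures on the right,

$$
\tau_z\,W_{xy}(\mathrm d\tau)=(W_{xz}*W_{zy})(\mathrm d\tau).\tag{B.1}
$$

*Step 2: integration by parts.* For $s\in\mathbb R^\Lambda$ let $h(s)=\exp\big(-\frac{\bar\lambda}4\sum_z(s_z-3\Gamma(0))^2\big)$. For a polynomial $P$ and $\tau\in[0,\infty)^\Lambda$, put

$$
[P]_\tau=\int P(\phi)\,h(\phi^2+2\tau)\,\nu(\mathrm d\phi),\qquad S_\tau(x,y)=\frac{[\phi_x\phi_y]_\tau}{[1]_\tau}.
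$$

The probability measure $[\,\cdot\,]_\tau/[1]_\tau$ has the form (2.2), and it equals $\mu$ when $\tau=0$. We denote its covariance by $\operatorname{Cov}_\tau$. We claim that

$$
[\phi_xP]_\tau=\sum_y\int[\partial_yP]_{\tau+\rho}\,W_{xy}(\mathrm d\rho).\tag{B.2}
$$

If $h(s)$ is replaced by $e^{-i\xi\cdot s/2}$, the claim reads $[\phi_xP]_\tau=\sum_y\mathcal R_{xy}(\xi)[\partial_yP]_\tau$, which is Gaussian integration by parts. The function $h$ has an integrable Fourier transform, so (B.2) follows by superposition.

*Step 3: monotonicity.* By the Griffiths inequality,

$$
\frac{\partial}{\partial\tau_z}S_\tau(x,y)=-\bar\lambda\operatorname{Cov}_\tau(\phi_x\phi_y,\phi_z^2)\leqslant0.\tag{B.3}
$$

Combining this with (B.2) for $P=\phi_y$, we get for any sites $u,v,x,y$

$$
\int[\phi_u\phi_v]_{\tau+\rho}\,W_{xy}(\mathrm d\rho)\leqslant S_\tau(u,v)\int[1]_{\tau+\rho}\,W_{xy}(\mathrm d\rho)=S_\tau(u,v)\,[\phi_x\phi_y]_\tau.\tag{B.4}
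$$

Now (B.2) with $P=\phi_x\phi_z^2$, followed by (B.4), gives $\operatorname{Cov}_\tau(\phi_x^2,\phi_z^2)\leqslant2S_\tau(x,z)^2$. Since $0\leqslant S_\tau\leqslant S_0$, integrating (B.3) along the segment from $0$ to $\tau$ yields

$$
0\leqslant S_0(x,x)-S_\tau(x,x)\leqslant2\bar\lambda\sum_z\tau_z\,S_0(x,z)^2.\tag{B.5}
$$

*Step 4: conclusion.* Apply (B.2) to the factor $\phi_y$, with $P=\phi_x$ and with $P=\phi_x^3$. This gives

$$
3S_0(x,x)\,[\phi_y\phi_x]_0-[\phi_y\phi_x^3]_0=3\int\big(S_0(x,x)-S_\tau(x,x)\big)\,[1]_\tau\,W_{yx}(\mathrm d\tau).\tag{B.6}
$$

By (B.1), (B.2) and (B.4),

$$
\int\tau_z\,[1]_\tau\,W_{yx}(\mathrm d\tau)=\int[\phi_z\phi_x]_\tau\,W_{yz}(\mathrm d\tau)\leqslant S_0(z,x)\,[\phi_y\phi_z]_0.
$$

In view of (B.5), the quantity (B.6) therefore lies between $0$ and $6\bar\lambda\sum_zS_0(x,z)^3[\phi_y\phi_z]_0$. Dividing by $[1]_0$ and setting $y=0$ gives (2.3). □
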